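\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
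\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Curve counts in log Calabi-Yau varieties fill the movable cone]{Curve counts in affine log Calabi-Yau varieties fill the movable cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to scaling, which of the counts of rational curves underlying the Keel-Yu mirror construction are nonzero.
Take a smooth affine log Calabi-Yau variety of any dimension, a list of contact orders, and a compatible curve class.
The count becomes positive after repeating the list and multiplying the class if and only if the class is nonnegative on every effective divisor.
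The main step is a rigidity theorem, valid without affineness, which shows that the contact points of any covering family of rational curves are in general position on the domain.
We combine it with the minimal model program and with the recent existence theorem for free curves on log Fano pairs.
As an application, we compute the Newton polytopes of the Frobenius pairing on powers of theta functions in terms of orders of vanishing of sections of line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The mirror of a log Calabi-Yau variety $U$ is built from the rational curves in $U$.
Gross-Hacking-Keel \cite{GHK} proposed that its coordinate ring has a basis of \emph{theta functions} $\theta_P$, indexed by the integer points of the essential skeleton of $U$, and that the multiplication is governed by a pairing
\begin{equation}\label{eq:pairing}
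\langle\theta_{P_1},\dots,\theta_{P_n}\rangle=\sum_\beta \eta(P_1,\dots,P_n,\beta)\,z^\beta .
\end{equation}
In the formulation of Keel-Yu \cite{KY}, the coefficient $\eta$ is the number of rational curves of class $\beta$ that have contact orders $P_1,\dots,P_n$ with the boundary, pass through a general point, and have a prescribed general modulus.
They proved that when $U$ is affine and contains a dense torus, \eqref{eq:pairing} is the coefficient of $\theta_0$ in the product $\theta_{P_1}\cdots\theta_{P_n}$ and determines the whole algebra.

Mirror algebras now exist without any torus hypothesis, through non-archimedean disks \cite{KWY} and through punctured log curves \cite{GS}, and a good deal is known about how the two enumerative theories match.
Johnston \cite{Johnston} identified the numbers $\eta$ with logarithmic Gromov-Witten invariants under a semi-positivity assumption.
Hinault-Yu \cite{HY} refined this identification by spines in the case of cylinders, that is $n=2$, and singled out curves with more contact points, where the modulus must be constrained, as the next case to study.

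These results equate one count with another. They do not say when a count is nonzero.
If $U$ has a toric model, curves can be produced from the torus and from a scattering diagram.
A general log Calabi-Yau variety need not even be rational, and then no such supply is available.
The analogous question in representation theory asks which tensor products contain an invariant vector.
There the answer is a polyhedral cone, together with a saturation theorem saying that every lattice point of the cone is realized up to a bounded factor \cite{KT,KaM}.

\medskip

In this paper we prove a theorem of the same shape for every smooth affine log Calabi-Yau variety admitting a minimal model (Theorem \ref{thm:intro-saturation}).
The cone is the movable cone of curves.
In other words, the only asymptotic obstruction to a nonzero count is that a curve through a general point cannot meet a divisor negatively.

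\subsection{Main results}
Let $U$ be a smooth log Calabi-Yau variety over $\bbC$ as in Assumption \ref{ass:minimal}, and let $(Y,D)$ be a simple normal crossing (snc) compactification on which the contact orders under consideration have divisorial centers.

\subsubsection{The modulus constraint never forces a count to vanish}
A positive count produces curves through a general point.
Our first result is the converse, and it requires no positivity of $U$.

\begin{theorem}[Non-vanishing, Theorem \ref{thm:nonvanishing}]\label{thm:intro-nonvanishing}
Let $\bP=(P_1,\dots,P_n)$ be a tuple of nonzero contact orders and $\beta$ a nonzero curve class.
Then $\eta(\bP,\beta)>0$ if and only if the rational curves of type $(\bP,\beta)$, with arbitrary moduli, pass through a dense subset of $U$.
\end{theorem}

The content is that a covering family attains a general modulus.
Suppose it did not. For dimension reasons, a member could then be moved with its contact points and one interior point held fixed.
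The graphs of the curves with fixed contact points sweep out a variety fibered over $\bbP^1$, and such a motion forces its relative log canonical class to be negative on these graphs.
On the other hand, the fibers inherit logarithmic top forms from the volume form of $U$, so this class is effective by weak positivity.
The argument is carried out in Proposition \ref{prop:rigidity}.

\subsubsection{Saturation}
Fix distinct nonzero contact orders $P_1,\dots,P_s$, and write $P_i=m_i\ord_{E_i}$ with $E_i$ a component of $D$.
For $a\in\bbN^s$, let $\bP^a$ be the tuple in which $P_i$ occurs $a_i$ times.
We call a pair $(a,\beta)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\beta\cdot E=\sum_{i\colon E_i=E}a_im_i\quad\text{for every component $E$ of $D$},
\qquad
\beta\cdot Z\geq 0\quad\text{for every effective divisor $Z$}.
\end{equation}

\begin{theorem}[Saturation, Theorem \ref{thm:saturation}]\label{thm:intro-saturation}
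Assume that $U$ is affine, or more generally proper and birational over an affine variety.
The admissible pairs form a rational polyhedral cone, which contains every pair with $\eta(\bP^a,\beta)>0$.
Conversely, there is an integer $N\geq 1$, depending only on $(Y,D)$ and $P_1,\dots,P_s$, such that
\[\eta(\bP^{Na},N\beta)>0\]
for every nonzero integral admissible pair $(a,\beta)$.
\end{theorem}

There is no hypothesis on the dimension, on the existence of a torus, or on the maximality of the boundary.
For the proof we pass to a minimal model, which is of Fano type.
Each extremal ray of its movable cone comes from a Mori fiber space.
A theorem of Xu \cite{Xu} and Chen-Tseng \cite{CT2} provides rational curves with prescribed contact orders in the smooth locus of the general fiber.
Theorem \ref{thm:intro-nonvanishing} shows that these curves are counted, and that they can be glued whatever their contact orders are.

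\subsubsection{Newton polytopes}
For a tuple $\bP=(P_1,\dots,P_n)$, let $\langle\bP^N\rangle$ denote the pairing \eqref{eq:pairing} with every entry repeated $N$ times.

\begin{theorem}[Theorem \ref{thm:newton}]\label{thm:intro-newton}
Let $U$ be as in Theorem \ref{thm:intro-saturation}.
Then $\langle\bP^N\rangle=0$ for all $N\geq 1$ if and only if there is a nonzero regular function $\varphi$ on $U$ with $\sum_iP_i(\varphi)>0$.
If there is no such function, then for $N$ sufficiently divisible and every line bundle $L$ on $Y$,
\[\frac1N\min\big\{L\cdot\beta \bigm| z^\beta\text{ occurs in }\langle\bP^N\rangle\big\}
=\max\Big\{\frac1k\sum_{i=1}^nP_i(\sigma)\Bigm| k\geq1,\ 0\neq\sigma\in H^0(U,L^{\otimes k})\Big\}.\]
\end{theorem}

\subsubsection{Relation to earlier work}
The necessity of \eqref{eq:admissible} is elementary, and is an instance of the convexity principle of \cite{KY}.
The deformation theory in \S\ref{sec:counts} is standard \cite[\S5]{KeM}, \cite[\S3]{KY}.
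The use of weak positivity in Proposition \ref{prop:rigidity} is modeled on the work of Campana-P\u{a}un on foliations \cite{CP}.
Jovinelly-Lehmann-Riedl \cite{JLR} observed that the minimal model program would turn free curves on singular Fano varieties into free curves on every extremal ray of the movable cone.
The existence of such curves is the deepest input of Theorem \ref{thm:intro-saturation}.
We take it from the recent preprints \cite{Xu,CT2}, and state what we use as Theorem \ref{thm:free-curves}.
Theorem \ref{thm:intro-nonvanishing} does not depend on them.

Theorem \ref{thm:intro-newton} is in the spirit of the valuative independence and reciprocity of theta functions, proved for surfaces by Mandel \cite{Mandel} and for cluster varieties by Cheung-Magee-Mandel-Muller \cite{CMMM}.
Blum-Liu \cite{BL} construct valuatively independent bases for general affine Calabi-Yau varieties, by methods that involve no curve counts.

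\subsection{Future directions}
Our results fall short of describing the support of the full mirror algebra, in three ways.
\begin{enumerate}[wide]
\item We scale by repeating the contact orders, so the number of contact points grows.
Theorem \ref{thm:intro-saturation} therefore does not decide whether an individual cylinder count is nonzero.
Its direct analogue for a fixed number of contact points is false (Example \ref{ex:cylinder}), and we do not know the correct statement.
\item We treat the pairing \eqref{eq:pairing}.
The coefficients of $\theta_Q$ for $Q\neq0$ count disks, and would require a version of Theorem \ref{thm:free-curves} for curves with boundary.
\item We give no effective bound for the factor $N$.
\end{enumerate}

\section{Curve counts and movable classes}\label{sec:counts}

We work over $\bbC$.
In \S\ref{subsec:setup} we state the assumptions and describe the movable cone on a minimal model.
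In \S\ref{subsec:counts} we define the counts and show that the types with nonzero count form a semigroup.

\subsection{Log Calabi-Yau varieties}\label{subsec:setup}

\subsubsection{Assumptions}
Let $U$ be a connected smooth quasi-projective variety of dimension $d\geq1$.
The first assumption is in force throughout the paper, and the second only where it is mentioned.

\begin{assumption}[Minimal model]\label{ass:minimal}
We have $U=X'\setminus D'$, where $X'$ is a normal projective variety, $D'$ is a reduced divisor, the pair $(X',D')$ is log canonical, and $K_{X'}+D'\sim0$.
\end{assumption}

\begin{assumption}[Positivity]\label{ass:positive}
There is a proper birational morphism from $U$ to an affine variety.
\end{assumption}

\begin{remark}
The varieties studied in \cite{HY} satisfy both assumptions: they are affine and have a dlt compactification with trivial log canonical divisor.
\end{remark}

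Let $\omega$ be a rational $d$-form on $X'$ with divisor $-D'$.
It has at most simple poles on every birational model.
A nonzero \emph{contact order} is a valuation $P=m\ord_E$, where $m\geq1$ is an integer and $E$ is a prime divisor, on some model, along which $\omega$ has a pole.
These are the nonzero elements of the set $\Sk(U,\bbZ)$ of \cite{KY}.

Only finitely many contact orders will be involved at a time.
We fix a projective snc compactification $(Y,D)$ of $U$ which maps to $X'$ and on which all of them have divisorial centers.
The divisor
\[W\coloneqq\dv(\omega)+D\sim K_Y+D\]
is effective, supported on $D$, and exceptional over $X'$.
The components $D_1,\dots,D_r$ of $D$ that are not contained in $W$ are called \emph{essential}.
We write $T\coloneqq T_Y(-\log D)$.

\subsubsection{The movable cone}

\begin{construction}\label{constr:X}
Run a $(K_Y+D)$-minimal model program over $X'$ with scaling of an ample divisor.
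Since $W$ is effective and exceptional over $X'$, the program terminates, and it contracts all of $W$ \cite[Theorem 1.8]{Birkar}.
Every step is an isomorphism away from $W$, because the contracted curves have negative intersection with $W$.
We obtain a projective $\bbQ$-factorial dlt pair $(X,D_X)$ with $K_X+D_X\sim0$, in which $Y\setminus W$ is an open subset whose complement has codimension at least $2$.
We continue to write $D_1,\dots,D_r$ for the components of $D_X$, and we put
\[X^\circ\coloneqq Y\setminus(W\cup\Sing D)\subset X.\]
\end{construction}

The pushforward $N^1(Y)_\bbR\to N^1(X)_\bbR$ is surjective, and its kernel is spanned by the components of $W$.
Dually, we identify $N_1(X)_\bbR$ with the space of classes in $N_1(Y)_\bbR$ that vanish on these components.

\begin{definition}
The \emph{movable cone} $\Mov\subset N_1(X)_\bbR$ consists of the classes that are nonnegative on every effective divisor of $X$, or equivalently of $Y$.
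\end{definition}

\subsection{Curve counts}\label{subsec:counts}
Let $\bP=(P_1,\dots,P_n)$ be a tuple of nonzero contact orders $P_i=m_i\ord_{E_i}$, and let $\beta\in N_1(Y,\bbZ)$ be nonzero.
Let $\Conf_n$ be the space of $n$ distinct ordered points on $\bbP^1$.

\begin{definition}
A \emph{curve of type $(\bP,\beta)$} is a pair $(f,p)$, where $p=(p_1,\dots,p_n)\in\Conf_n$ and $f\colon\bbP^1\to Y$ is a map of class $\beta$ whose image meets $U$, such that
\begin{equation}\label{eq:contact}
f^*E=\sum_{i\colon E_i=E}m_ip_i\qquad\text{for every component $E$ of $D$}.
\end{equation}
We denote by $H=H(\bP,\beta)$ the scheme of these curves and by $\mu\colon H\to\Conf_n$ the projection.
The open subscheme of $H$ where $f^*T$ is trivial is denoted by $H^{\sm}$.
\end{definition}

A curve of type $(\bP,\beta)$ is disjoint from $W$, so $\deg f^*T=0$.
A vector bundle on $\bbP^1$ that is generated by global sections at one point has no negative summand. Hence
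\begin{equation}\label{eq:trivial}
(f,p)\in H^{\sm}\iff\text{$f^*T$ is generated by global sections at some point.}
\end{equation}

We recall the deformation theory of such maps, allowing the domain $C$ to be a nodal pointed curve whose nodes map to $U$.
Given an infinitesimal deformation of $(C,p)$, the map extends locally on $C$ preserving \eqref{eq:contact}.
Indeed, near $p_i$ the condition says that a local equation of $E_i$ pulls back to a unit times the $m_i$-th power of an equation of $p_i$.
Over a small extension, two local extensions differ by a section of $f^*T$.
So the first order deformations with fixed pointed domain form the space $H^0(C,f^*T)$, and the space of maps is smooth over the space of pointed domains wherever $H^1(C,f^*T)=0$.

Let $\cM\subset H\times\bbP^1$ be the set of triples $(f,p,z)$ with $z\notin\{p_1,\dots,p_n\}$, and consider
\[\Phi\colon\cM\longrightarrow\Conf_{n+1}\times U,\qquad (f,p,z)\longmapsto\big((p,z),f(z)\big).\]

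\begin{lemma}\label{lem:etale}
The map $\Phi$ is \'etale at every point lying over $H^{\sm}$.
The remaining points of $\cM$ do not dominate $\Conf_{n+1}\times U$.
\end{lemma}

\begin{proof}
If $f^*T$ is trivial, then $\mu$ is smooth at $(f,p)$ and the evaluation $H^0(f^*T)\to T_{f(z)}U$ is bijective.
This gives the first claim.
Suppose that an integral closed subscheme of $\cM$ dominates the target.
By generic smoothness, at a general point of it every vector in $T_{f(z)}U$ is the value of a deformation fixing $p$ and $z$.
By \eqref{eq:trivial}, that point lies over $H^{\sm}$.
This gives the second claim.
\end{proof}

\begin{definition}
The \emph{count} $\eta(\bP,\beta)$ is the number of points in a general fiber of $\Phi$.
\end{definition}

For $n\geq2$ we may divide by $\mathrm{PGL}_2$, and $\eta(\bP,\beta)$ becomes a degree over $\cM_{0,n+1}\times U$, as in \cite{KY}.
It does not depend on the ordering of $\bP$.

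\begin{lemma}\label{lem:semigroup}
\begin{enumerate}[wide]
\item We have $\eta(\bP,\beta)>0$ if and only if $H^{\sm}\neq\emptyset$.
In that case $n\geq2$ and $\beta\in\Mov$.
\item If $\eta(\bP,\beta)>0$ and $\eta(\bP',\beta')>0$, then $\eta(\bP\sqcup\bP',\beta+\beta')>0$, where $\sqcup$ denotes concatenation.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (1) follows from Lemma \ref{lem:etale}.
For $(f,p)\in H^{\sm}$, the differential of $f$ is a nonzero map from $T_{\bbP^1}(-\sum_i p_i)\simeq\cO(2-n)$ to a trivial bundle, so $n\geq2$.
The curves pass through a dense subset of $U$, so $\beta$ is nonnegative on effective divisors.

For (2), choose a curve of each type with trivial pullback of $T$, both passing through the same general point of $U$.
Glue them there to obtain a map $g\colon C\to Y$ from a pointed curve with one node.
The bundle $g^*T$ is trivial, so $H^1(C,g^*T)=0$, and $g$ extends over a smoothing of the pointed curve $C$.
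Triviality of the pullback of $T$ is an open condition.
The nearby maps therefore lie in $H^{\sm}(\bP\sqcup\bP',\beta+\beta')$, and we conclude by (1).
\end{proof}

\section{Rigidity and non-vanishing}\label{sec:rigidity}

This section proves Theorem \ref{thm:intro-nonvanishing}.
In \S\ref{subsec:rigidity} we show that a general member of a covering family cannot move with its contact points and a general interior point fixed.
In \S\ref{subsec:nonvanishing} we compare this with a lower bound for the dimension of the family.

\subsection{Rigidity in covering families}\label{subsec:rigidity}
We use the following case of the logarithmic weak positivity theorem.

\begin{theorem}[{\cite[Theorem 4.13]{Campana}, \cite[Theorem 1.1]{Fujino}}]\label{thm:weak-positivity}
Let $\pi\colon Z\to\bbP^1$ be a surjective morphism from a smooth projective variety, and let $\Delta$ be a reduced snc divisor on $Z$.
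Then $\pi_*\cO_Z(K_{Z/\bbP^1}+\Delta)$ is a direct sum of line bundles of nonnegative degree.
\end{theorem}

An integral locally closed subscheme $M\subset H$ is called \emph{covering} if the evaluation map $M\times\bbP^1\to Y$ is dominant.

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $M\subset H$ be covering, let $(f,p)\in M$ be general, and let $z\in\bbP^1$ be general.
Let $v\in H^0(f^*T)$ be a tangent vector to $M$ at $(f,p)$ with $d\mu(v)=0$.
If $v(z)=0$, then $v=0$.
\end{proposition}

\begin{proof}
Let $S$ be a variety whose function field is the algebraic closure of $\bbC(\overline{\mu(M)})$ in $\bbC(M)$.
After shrinking $M$ and $S$, both are smooth and $\mu$ factors as $M\to S\to\Conf_n$, where the first map is smooth with irreducible fibers $M_s$ and the second is unramified.
Then the kernel of $d\mu$ is the tangent space of $M_s$.

Let $\cZ\subset S\times\bbP^1\times Y$ be the closure of the image of $M\times\bbP^1$.
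It dominates $Y$.
For general $(s,z)$, its fiber $Z_{s,z}\subset Y$ is the closure of $\{f(z)\mid f\in M_s\}$.
This fiber is irreducible and meets $U$. Let $e$ be its dimension.
By a \emph{log model} of $Z_{s,z}$ we mean a projective resolution on which the reduced preimage of $D$ is an snc divisor, equipped with this divisor.
The space of logarithmic $e$-forms is the same on all log models, since it is a proper birational invariant of $Z_{s,z}\cap U$.

\smallskip
\emph{Step 1: for general $(s,z)$, a log model of $Z_{s,z}$ carries a nonzero logarithmic $e$-form.}
Choose a projective resolution $\cZ'\to\cZ$ on which the reduced preimage $\Delta'$ of $D$ is snc.
Over a dense open subset $B\subset S\times\bbP^1$, the variety $\cZ'$ is smooth over $B$, the divisor $\Delta'$ is relatively snc, and the fibers are log models of the $Z_{s,z}$.
Over $B$ we have the natural surjection
\[\Omega^d_{\cZ'}(\log\Delta')\longrightarrow\Omega_B^{d-e}\otimes\Omega^e_{\cZ'/B}(\log\Delta').\]
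The pullback of $\omega$ is a section of the left-hand side.
At a general point, the tangent space of $\cZ'$ surjects onto that of $U$, while the tangent space of the fiber injects into it.
So $\omega$ is nonzero on a basis of the tangent space of the fiber completed by $d-e$ suitable vectors.
The image of $\omega$ on the right-hand side is therefore nonzero.
Contracting it with $d-e$ tangent vectors of $B$ gives the required form on a general fiber.

\smallskip
\emph{Step 2: a model on which the graphs avoid the horizontal boundary.}
Fix a general $s\in S$.
The points $p_1,\dots,p_n$ are constant on $M_s$.
Let $Z$ be a projective resolution of the closure of the image of $M_s\times\bbP^1$ in $\bbP^1\times Y$, with projections $\pi\colon Z\to\bbP^1$ and $g\colon Z\to Y$.
We have a dominant rational map over $\bbP^1$,
\[G\colon M_s\times\bbP^1\dashrightarrow Z.\]

The order of vanishing along $M_s\times\{p_i\}$ restricts to a discrete valuation of $\bbC(Z)$, which is nontrivial on $\bbC(\bbP^1)$.
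In an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension itself.
So the residue field of the restricted valuation has transcendence degree $\dim Z-1$, and the valuation is divisorial \cite[Lemma 2.45]{KoM}.
After blowing up $Z$, we may thus assume that for every $i$ the map $G$ sends $M_s\times\{p_i\}$ dominantly to a component of $\pi^{-1}(p_i)$.
We may also assume that $g^{-1}(D)$ is an snc divisor.
Let $\Delta$ be the reduced sum of those components of $g^{-1}(D)$ that dominate $\bbP^1$.

The indeterminacy locus of $G$ has codimension at least $2$, so it does not dominate $M_s$.
After shrinking $M_s$, the map $G$ is a morphism, and each $f\in M_s$ defines a section $\tilde f$ of $\pi$ with $g\circ\tilde f=f$.
For general $f$, this section is disjoint from $\Delta$.
Indeed, if $z\notin\{p_1,\dots,p_n\}$ then $f(z)\in U$, and $\tilde f(p_i)$ is a general point of a vertical divisor.

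\smallskip
\emph{Step 3: the normal bundle of a general section is trivial.}
A general fiber of $(Z,\Delta)$ is a log model of $Z_{s,z}$.
By Step 1 and Theorem \ref{thm:weak-positivity}, the divisor $K_{Z/\bbP^1}+\Delta$ has a nonzero global section.
For general $f$, this section does not vanish identically along $\tilde f$.
Since $\tilde f$ avoids $\Delta$, we get $\deg\tilde f^*K_{Z/\bbP^1}\geq0$.

The map $\pi$ is smooth along $\tilde f$, so $\cN\coloneqq\tilde f^*T_{Z/\bbP^1}$ is a vector bundle of degree at most $0$.
Each $v\in T_fM_s$ gives a section $\tilde v$ of $\cN$ with $dg(\tilde v)=v$.
As $G$ is dominant, these sections generate $\cN$ at a general point.
Hence $\cN$ is trivial.

For general $z$, the map $(\pi,g)$ is an immersion at $\tilde f(z)$, because it is birational onto its image.
If $v(z)=0$, then $\tilde v(z)=0$.
A section of a trivial bundle on $\bbP^1$ with a zero vanishes identically, so $\tilde v=0$ and $v=0$.
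\end{proof}

\subsection{Non-vanishing}\label{subsec:nonvanishing}

\begin{theorem}[Non-vanishing]\label{thm:nonvanishing}
Every covering irreducible component of $H(\bP,\beta)$ has dimension $n+d$ and meets $H^{\sm}$.
Consequently, $\eta(\bP,\beta)>0$ if and only if the curves of type $(\bP,\beta)$ pass through a dense subset of $U$.
\end{theorem}

\begin{proof}
Let $M$ be a covering component, and let $(f,p)\in M$ be general.
At $f$, the scheme $\Hom(\bbP^1,Y)$ has dimension at least
\[-K_Y\cdot\beta+d=\sum_im_i+d.\]
Near $(f,p)$, the subset $H\subset\Hom(\bbP^1,Y)\times\Conf_n$ is cut out by the $\sum_im_i$ equations saying that $f^*E_i$ has multiplicity at least $m_i$ at $p_i$; the equalities \eqref{eq:contact} then hold for degree reasons.
Hence $\dim M\geq n+d$.

It follows that the kernel of $d\mu$ on the tangent space of $M$ has dimension at least $d$.
By Proposition \ref{prop:rigidity}, this kernel injects into $T_{f(z)}U$ for general $z$.
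So it has dimension exactly $d$, and it generates $f^*T$ at $z$.
Thus $\dim M=n+d$, and $(f,p)\in H^{\sm}$ by \eqref{eq:trivial}.
The last assertion follows from Lemma \ref{lem:semigroup}(1), as $H$ has finitely many components.
\end{proof}

For transverse contacts on a smooth anticanonical pair, the criterion takes a classical form.

\begin{corollary}\label{cor:free}
Let $Y$ be a smooth projective variety and $D\in|-K_Y|$ an snc divisor.
The count of curves of class $\beta$ meeting $D$ transversely is positive if and only if $\beta$ is the class of a free rational curve.
The bundle $T_Y(-\log D)$ is trivial on a general deformation of any free rational curve.
\end{corollary}

\begin{proof}
The deformations of a free curve pass through a dense subset of $Y$, and a general one avoids $\Sing D$ and is transverse to $D$.
After ordering the contact points we obtain covering components of $H$, to which Theorem \ref{thm:nonvanishing} applies.
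Conversely, a curve in $H^{\sm}$ is free, since $f^*T\to f^*T_Y$ is generically an isomorphism.
\end{proof}

\section{Saturation}\label{sec:saturation}

This section proves Theorem \ref{thm:intro-saturation}.
In \S\ref{subsec:mori} we attach nonzero counts, with arbitrary contact multiplicities, to each Mori fiber space obtained from $X$.
In \S\ref{subsec:fano-type} we show that under Assumption \ref{ass:positive} these account for all extremal rays of $\Mov$.
In \S\ref{subsec:saturation} we glue them.

\subsection{Curves in Mori fiber spaces}\label{subsec:mori}

\begin{theorem}[{Xu \cite[Theorem 3.1]{Xu}; see also Chen-Tseng \cite[Theorem 0.1]{CT2}}]\label{thm:free-curves}
Let $F$ be a normal projective variety of positive dimension, let $B_1,\dots,B_r$ be reduced divisors without common components, and let $\ell_1,\dots,\ell_r$ be positive integers.
Put $\Delta=\sum_j(1-1/\ell_j)B_j$, and assume that $(F,\Delta)$ is klt and $-(K_F+\Delta)$ is ample.
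Let $F^\circ\subset F$ be a smooth open subset, with complement of codimension at least $2$, on which $\sum_jB_j$ is smooth.
Then there is a family of nonconstant maps $\bbP^1\to F^\circ$ that pass through a dense open subset of $F$ and meet each $B_j$ only with multiplicity exactly $\ell_j$.
\end{theorem}

The reference \cite{Xu} phrases this as the existence of a free map from $\bbP^1$ to the root stack of $(F,\Delta)$ over the snc locus, whose deformations avoid any given subset of codimension $2$.
By generic smoothness, a general deformation of a free map is transverse to the reduced preimage of $\sum_jB_j$, which gives the exact multiplicities above.

Let $X\dashrightarrow X^+$ be a birational contraction to a projective $\bbQ$-factorial klt variety.
Let $X^+\to V$ be a Mori fiber space, that is, a contraction of relative Picard number one with $\dim V<d$ and $-K_{X^+}$ relatively ample.
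Dualizing the pushforward of divisors gives an inclusion $N_1(X^+)_\bbR\subset N_1(X)_\bbR$.
We call the ray of $N_1(X)_\bbR$ spanned by the curves in the fibers a \emph{Mori ray}.

\begin{proposition}\label{prop:mori-ray}
Let $R$ be a Mori ray and let $\ell_1,\dots,\ell_r$ be positive integers.
There are a nonzero class $\beta\in R$ and a tuple $\bP$ with entries in $\{\ell_1\ord_{D_1},\dots,\ell_r\ord_{D_r}\}$ such that $\eta(\bP,\beta)>0$.
\end{proposition}

\begin{proof}
Let $D_j^+$ be the pushforward of $D_j$ to $X^+$, which may be zero.
The divisor of $\omega$ on $X^+$ is $-\sum_jD_j^+$, so $(X^+,\sum_jD_j^+)$ is log canonical.
Since $X^+$ is klt, so is the pair $(X^+,\Delta)$ with $\Delta\coloneqq\sum_j(1-1/\ell_j)D_j^+$.
Each $D_j^+$ is nonnegative on $R$, and their sum is linearly equivalent to $-K_{X^+}$, which is positive on $R$.
Hence
\[-(K_{X^+}+\Delta)\sim_\bbQ\sum_j\frac1{\ell_j}D_j^+\]
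is ample over $V$.

Because $X\dashrightarrow X^+$ is a birational contraction, there is an open subset $O\subset X^+$, with complement of codimension at least $2$, that is identified with an open subset of $X^\circ$.
For a general fiber $F$ of $X^+\to V$, Theorem \ref{thm:free-curves} applies with $B_j=D_j^+|_F$ and $F^\circ=F\cap O$.
The resulting curves lie in $O\subset X^\circ\subset Y$.
They have the required contact orders, and their classes lie on $R$, since the degree of a divisor on them can be computed inside $O$.

These curves pass through a dense open subset of each general fiber, so they are not contained in a countable union of proper closed subsets of $Y$.
There are countably many types $(\bP,\beta)$, and therefore the curves of one of these types pass through a dense subset of $U$.
We conclude by Theorem \ref{thm:nonvanishing}.
\end{proof}

\begin{remark}
Proposition \ref{prop:mori-ray} does not use Assumption \ref{ass:positive}.
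If $U$ is not proper, then $K_X\sim-D_X$ is not pseudoeffective, so a Mori ray exists by \cite[Corollary 1.3.3]{BCHM}.
Thus every non-proper $U$ satisfying Assumption \ref{ass:minimal} has nonzero counts.
\end{remark}

\subsection{The minimal model is of Fano type}\label{subsec:fano-type}

\begin{lemma}\label{lem:fano-type}
Under Assumption \ref{ass:positive}, the boundary $D_X$ supports an effective big divisor, and there is an effective $\bbQ$-divisor $\Delta_0$ such that $(X,\Delta_0)$ is klt and $-(K_X+\Delta_0)$ is ample.
\end{lemma}

\begin{proof}
Let $U\to U_0$ be proper and birational, with $U_0$ closed in an affine space, and let $X_0$ be the projective closure of $U_0$.
Choose an snc compactification $Y'$ of $U$ that maps to both $X$ and $X_0$.
Let $A$ and $A'$ be the pullbacks to $Y'$ of the hyperplane at infinity and of a general hyperplane.
They are big and linearly equivalent.
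By properness of $U\to U_0$, the support of $A$ is exactly $Y'\setminus U$.
The pushforward of $A$ to $X$ proves the first claim.

For rational $0<\epsilon<1$, the divisor
\[\Theta'\coloneqq-\dv(\omega)-\epsilon A+\epsilon A'\]
has snc support and coefficients smaller than $1$, and $K_{Y'}+\Theta'\sim_\bbQ0$.
Let $\Theta$ be its pushforward to $X$.
The components of $Y'\setminus U$ that are not contracted on $X$ are the $D_j$, and they have coefficient $1$ in $-\dv(\omega)$.
So for small $\epsilon$ the divisor $\Theta$ is effective and big.
Moreover $K_X+\Theta\sim_\bbQ0$, and its pullback is $K_{Y'}+\Theta'$, so $(X,\Theta)$ is klt.
Write $\Theta\sim_\bbQ A_0+G_0$ with $A_0$ ample and $G_0$ effective.
For small rational $\delta>0$, the divisor $\Delta_0\coloneqq(1-\delta)\Theta+\delta G_0$ gives a klt pair with $-(K_X+\Delta_0)\sim_\bbQ\delta A_0$.
\end{proof}

By \cite[Corollaries 1.3.2 and 1.3.5]{BCHM}, a $\bbQ$-factorial variety $X$ with such a divisor $\Delta_0$ has the following properties.
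\begin{enumerate}[wide,label=(F\arabic*)]
\item\label{F1} Numerical equivalence and $\bbQ$-linear equivalence of divisors agree, and the cone $\Eff(X)$ of effective divisors is closed and rational polyhedral.
\item\label{F2} The dual cone $\Mov$ is rational polyhedral, and each of its extremal rays is a Mori ray.
\end{enumerate}

\subsection{The saturation theorem}\label{subsec:saturation}
Fix distinct nonzero contact orders $P_i=m_i\ord_{E_i}$ for $1\leq i\leq s$.
Let $\cC\subset\bbR_{\geq0}^s\times N_1(Y)_\bbR$ be the cone of pairs $(a,\beta)$ satisfying \eqref{eq:admissible}.
Let $\Gamma$ consist of $0$ and the integral pairs $(a,\beta)$ with $\eta(\bP^a,\beta)>0$.

\begin{theorem}[Saturation]\label{thm:saturation}
Under Assumption \ref{ass:positive}, the cone $\cC$ is rational polyhedral and contains $\Gamma$.
There is an integer $N\geq1$ such that $N(a,\beta)\in\Gamma$ for every integral point $(a,\beta)$ of $\cC$.
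\end{theorem}

\begin{proof}
The equalities in \eqref{eq:admissible} force $\beta$ to vanish on the components of $W$, and the inequalities then say that $\beta\in\Mov$.
So $\cC$ is rational polyhedral by \ref{F2}.
By Lemma \ref{lem:semigroup}, the set $\Gamma$ is a submonoid of $\cC$.
It suffices to show that every rational point $(a,\beta)$ of $\cC$ lies in $\bbQ_{\geq0}\Gamma$.
Indeed, the integral points of $\cC$ form a finitely generated monoid by Gordan's lemma, and we can then choose one $N$ that works for all generators.

If $\beta=0$ then $a=0$, so assume $\beta\neq0$.
By \ref{F2}, we can write $\beta=\sum_k\beta_k$, where each $\beta_k$ is a nonzero rational class on a Mori ray.
Put $b_j\coloneqq\beta\cdot D_j$ and $J\coloneqq\{j\mid b_j>0\}$.
For $j\notin J$, we have $\beta_k\cdot D_j=0$ for all $k$, and $a_i=0$ whenever $E_i=D_j$.

Several of the $P_i$ may have the same center, so we average over the ways of choosing one of them for each center.
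A \emph{selection} is a map $c\colon J\to\{1,\dots,s\}$ with $E_{c(j)}=D_j$ for all $j\in J$.
For each selection $c$ and each $k$, define $a^{k,c}\in\bbQ_{\geq0}^s$ by
\[a^{k,c}_{c(j)}\coloneqq\frac{\beta_k\cdot D_j}{m_{c(j)}}\quad\text{for }j\in J,\]
with all other entries equal to zero.
Apply Proposition \ref{prop:mori-ray} to the ray of $\beta_k$, taking $\ell_j=m_{c(j)}$ for $j\in J$ and $\ell_j=1$ otherwise.
The number of contacts of the resulting curves with each $D_j$ is determined by their class, and there are none for $j\notin J$.
Hence $(a^{k,c},\beta_k)\in\bbQ_{\geq0}\Gamma$.

Now give each selection the weight
\[w_c\coloneqq\prod_{j\in J}\frac{a_{c(j)}m_{c(j)}}{b_j}.\]
Since $b_j=\sum_{E_i=D_j}a_im_i$, the weights sum to $1$, and those with $c(j)=i$ sum to $a_im_i/b_j$.
For $j\in J$ and $E_i=D_j$, we obtain
\[\sum_{k,c}w_c\,a_i^{k,c}=\frac{a_im_i}{b_j}\sum_k\frac{\beta_k\cdot D_j}{m_i}=a_i.\]
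Therefore $(a,\beta)=\sum_{k,c}w_c\,(a^{k,c},\beta_k)$.
As $\Gamma$ is closed under addition, this point lies in $\bbQ_{\geq0}\Gamma$.
\end{proof}

The contact orders cannot be multiplied instead of repeated, even when $U$ is affine with maximal boundary.

\begin{example}\label{ex:cylinder}
Let $S$ be a smooth cubic surface with an snc triangle of lines $L_1+L_2+L_3$, and let $U_1$ be the complement of the triangle.
The conic class $\gamma=-K_S-L_1$ is movable, with $\gamma\cdot L_1=2$ and $\gamma\cdot L_2=\gamma\cdot L_3=0$.
Take
\[U=U_1\times U_1,\quad Y=S\times S,\quad P_1=2\ord_{L_1\times S},\quad P_2=2\ord_{S\times L_1},\quad\beta=(\gamma,\gamma).\]
The pair $((1,1),\beta)$ is admissible.
A curve of type $((NP_1,NP_2),N\beta)$ projects to a curve in $S$ with a single contact point.
By Theorem \ref{thm:nonvanishing} and Lemma \ref{lem:semigroup}(1), such curves of a given type do not pass through a dense subset of $U_1$.
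So the cylinder count $\eta((NP_1,NP_2),N\beta)$ vanishes for every $N$.
\end{example}

\section{Application to the Frobenius pairing}\label{sec:application}

In this section we impose Assumption \ref{ass:positive}.
We deduce Theorem \ref{thm:intro-newton} from Theorem \ref{thm:saturation} by linear programming duality, and then characterize the sets of theta functions on which the pairing vanishes identically.

\subsection{Newton polytopes}
Let $\bP=(P_1,\dots,P_n)$ be a nonempty tuple of nonzero contact orders, and let $\bP^N$ be its $N$-fold repetition.
We put
\[\langle\bP^N\rangle\coloneqq\sum_\beta\eta(\bP^N,\beta)z^\beta,\qquad
b_j\coloneqq\sum_{i\colon E_i=D_j}m_i,\qquad
\Pi\coloneqq\{\beta\in\Mov\mid\beta\cdot D_j=b_j\text{ for all }j\}.\]
A big divisor is positive on $\Mov\setminus\{0\}$.
So by Lemma \ref{lem:fano-type} and \ref{F2}, the set $\Pi$ is a rational polytope, possibly empty.
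The exponents of $\langle\bP^N\rangle$ lie in $N\Pi$, and in particular the sum is finite.

Let $L$ be a line bundle on $Y$ and let $\sigma\in H^0(U,L^{\otimes k})$ be nonzero.
Viewing $\sigma$ as a rational section on $Y$, we set $P_i(\sigma)\coloneqq m_i\ord_{E_i}(\sigma)$.
The part of $\dv(\sigma)$ that is not supported on $D$ is effective. Hence
\begin{equation}\label{eq:weak-duality}
k\,L\cdot\beta\geq\sum_jb_j\ord_{D_j}(\sigma)=\sum_iP_i(\sigma)\qquad\text{for every }\beta\in\Pi.
\end{equation}

\begin{theorem}\label{thm:newton}
Exactly one of the following holds.
\begin{enumerate}[wide]
\item There is a nonzero $\varphi\in\cO(U)$ with $\sum_iP_i(\varphi)>0$, and $\langle\bP^N\rangle=0$ for all $N\geq1$.
\item The polytope $\Pi$ is nonempty, and for all sufficiently divisible $N$ the Newton polytope of $\langle\bP^N\rangle$ is $N\Pi$.
For every line bundle $L$ on $Y$,
\[\min_{\beta\in\Pi}L\cdot\beta=\max\Big\{\frac1k\sum_iP_i(\sigma)\Bigm|k\geq1,\ 0\neq\sigma\in H^0(U,L^{\otimes k})\Big\}.\]
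\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:weak-duality} with $L$ trivial, a function as in (1) can exist only if $\Pi$ is empty.
Suppose that $\Pi$ is empty.
Then all $\langle\bP^N\rangle$ vanish.
By \ref{F1} and Farkas' lemma, there are rational numbers $t_j$ with $-\sum_jt_jD_j\in\Eff(X)$ and $\sum_jt_jb_j>0$.
So for some $k\geq1$ there is a rational function $\varphi$ with $\dv(\varphi)\geq k\sum_jt_jD_j$ on $X$.
It is regular on $U$ and satisfies $\sum_iP_i(\varphi)>0$.

Suppose now that $\Pi$ is nonempty.
Each vertex of $\Pi$, together with the multiplicities of the entries of $\bP$, is a rational admissible pair.
By Theorem \ref{thm:saturation}, every vertex of $N\Pi$ is an exponent of $\langle\bP^N\rangle$ once $N$ is sufficiently divisible.
This identifies the Newton polytope.

Let $L_X$ be the pushforward of $L$ to $X$, and let $\lambda\coloneqq\min_{\beta\in\Pi}L\cdot\beta$.
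By \ref{F1} and linear programming duality, there are rational numbers $t_j$ with
\[L_X-\sum_jt_jD_j\in\Eff(X)\qquad\text{and}\qquad\sum_jt_jb_j=\lambda.\]
So for some $k\geq1$ there is a nonzero $\sigma\in H^0(U,L^{\otimes k})$ with $\ord_{D_j}(\sigma)\geq kt_j$ for all $j$.
Then $\sum_iP_i(\sigma)\geq k\lambda$.
Together with \eqref{eq:weak-duality}, this gives the formula.
\end{proof}

\subsection{A Hilbert-Mumford criterion}
When $U$ is a torus, the theta functions are the monomials on the dual torus, and the pairing is the constant term of their product.
No nonempty product of given monomials is constant precisely when their exponents lie in an open half-space.
In general, half-spaces are replaced by regular functions.

\begin{corollary}\label{cor:HM}
Let $P_1,\dots,P_s$ be distinct nonzero contact orders.
The pairing \eqref{eq:pairing} vanishes on every nonempty tuple with entries in $\{P_1,\dots,P_s\}$ if and only if there is a nonzero $\varphi\in\cO(U)$ with $P_i(\varphi)>0$ for all $i$.
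\end{corollary}

\begin{proof}
If $\varphi$ exists, the pairing vanishes by \eqref{eq:weak-duality}.
Conversely, if it vanishes on all such tuples, then $\cC=\{0\}$ by Theorem \ref{thm:saturation}.
Let $J$ be the set of indices $j$ such that $D_j$ is the center of some $P_i$.
Then no nonzero class in $\Mov$ vanishes on all $D_j$ with $j\notin J$.
By separation, some rational combination $\sum_{j\notin J}t_jD_j$ is positive on $\Mov\setminus\{0\}$.
For small rational $\epsilon>0$, the divisor
\[\sum_{j\notin J}t_jD_j-\epsilon\sum_{j\in J}D_j\]
is still nonnegative on $\Mov$, so by \ref{F1} a multiple of it has a nonzero section.
This section is a regular function on $U$ that vanishes along $D_j$ for every $j\in J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birkar} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

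\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BL} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi-Yau varieties}, arXiv:2604.27890.

\bibitem{Campana} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem{CP} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem{CT2} J.-C.~Chen and H.-H.~Tseng, \emph{klt weak log Fano orbifolds are Campana rationally connected}, arXiv:2611.15191.

\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, preprint, 2025.

\bibitem{Fujino} O.~Fujino, \emph{Notes on the weak positivity theorems}, in: Algebraic varieties and automorphism groups, Adv. Stud. Pure Math., Math. Soc. Japan, 2017, 73--118.

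\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, arXiv:1106.4977v1; revised version in Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem{HY} T.~Hinault and T.~Y.~Yu, \emph{Non-archimedean cylinder counts are logarithmic Gromov-Witten invariants}, arXiv:2510.18319.

\bibitem{Johnston} S.~Johnston, \emph{Comparison of non-archimedean and logarithmic mirror constructions via the Frobenius structure theorem}, J. London Math. Soc. \textbf{110} (2024).

\bibitem{JLR} E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Finding large families of rational curves through Bend-and-Break}, arXiv:2608.27696.

\bibitem{KaM} M.~Kapovich and J.~J.~Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. \textbf{2} (2008), 405--480.

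\bibitem{KeM} S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem{KWY} S.~Keel, L.~White and T.~Y.~Yu, \emph{Log Calabi-Yau mirror symmetry and non-archimedean disks}, arXiv:2411.04067.

\bibitem{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023), 419--536.

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $\mathrm{GL}_n(\bbC)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{KoM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{Mandel} T.~Mandel, \emph{Tropical theta functions and log Calabi-Yau surfaces}, Selecta Math. \textbf{22} (2016), 1289--1335.

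\bibitem{Xu} Z.~Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\end{thebibliography}
\end{document}
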